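\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator*{\elimsup}{ess\,lim\,sup}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\de}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\atde}{AT(\Delta)}
\newcommand{\cl}[1]{[[#1]]}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\begin{document}

\title{\bf A short proof of the nonuniqueness of geodesics\\
in asymptotic Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Yao proved that a non-substantial point of the universal asymptotic
Teichm\"uller space $\atde$ is joined to the basepoint by infinitely many
geodesics. We deduce this from the triangle inequality for local boundary
distances. Only two classical facts are used: asymptotically extremal
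representatives exist, and the boundary dilatation is the maximum of the
local ones. The same method gives a short proof that any two points of
$\atde$ lie on infinitely many straight lines.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification.}
Primary 30C75, 30C62.}
\footnotetext{\emph{Key words and phrases.} Asymptotic Teichm\"uller space,
geodesic, straight line, local boundary dilatation.}}

\section{Introduction}\label{S:intro}

Let $\de$ be the open unit disk. The universal asymptotic Teichm\"uller space
$\atde$ consists of the boundary values of quasiconformal self-maps of $\de$,
taken modulo those of asymptotically conformal maps. It is due to Gardiner and
Sullivan \cite{GS}; the theory for other Riemann surfaces is developed in
\cite{EGL,GL}.

By a \emph{geodesic} we mean the image of a nondegenerate compact interval
under a distance preserving map, and by a \emph{straight line} the image of
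$\mathbb R$ under such a map. Thus two geodesics, or two lines, count as
different only if they differ as sets.

Li \cite{Li} and Tanigawa \cite{Ta} showed that geodesics with given endpoints
need not be unique in infinite-dimensional Teichm\"uller spaces; see also Earle
and Li \cite{ELi}. Fan \cite{Fan} found examples in asymptotic Teichm\"uller
spaces. Yao \cite{Y1} then treated all \emph{non-substantial} points of
$\atde$, namely those whose local dilatation at some point of $\pa\de$ is
smaller than their boundary dilatation. His main results are as follows.

\begin{theorem}\label{Th:geodesic}
If $\tau\in\atde$ is non-substantial, then infinitely many geodesics join the
basepoint to $\tau$.
\end{theorem}

\begin{theorem}\label{Th:line}
Every pair of points of $\atde$ lies on infinitely many straight lines.
\end{theorem}

The purpose of this note is to give simpler proofs. In both cases we obtain a
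family indexed by an interval.

The proof of Theorem \ref{Th:geodesic} in \cite{Y1} has three stages. An
asymptotically extremal representative that is small near one boundary point
is obtained by gluing. Paths of Beltrami differentials are then built from it,
and are shown to be geodesics by pointwise estimates and localized Hamilton
sequences. Finally, the paths are separated by a variation formula, which
rests on the Finsler structure and the asymptotic Reich--Strebel inequalities.
The proof in \cite{Y2} follows the same plan.

None of these stages is needed here. Instead of paths we construct single
points lying between the basepoint and $\tau$. We take a point close to the
basepoint on the usual geodesic and overwrite its Beltrami differential near a
non-substantial boundary point. The triangle inequality shows that the new
point is still between the endpoints. If the inserted piece is a rotated copy
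of a differential on the same geodesic, its local dilatation is known exactly,
and this number tells the new points apart. The only results quoted for
Theorem \ref{Th:geodesic}, beyond the basic theory of quasiconformal maps, are
Theorems \ref{Th:A} and \ref{Th:B} below. Both are also used in \cite{Y1}.

Several ideas are taken from earlier work. Perturbing an extremal differential
where it has room to spare is familiar from \cite{Li,Ta,ELi}, and doing so near
a non-substantial boundary point and close to the basepoint is Yao's idea. For
straight lines, Yao also alters the usual line on part of the disk and
distinguishes the results by their substantial boundary points
\cite[Section 5]{Y1}. Passing from intermediate points to geodesics is standard
metric geometry; see for instance \cite{Ban}.

Section \ref{S:prel} fixes notation and records the background. Theorem
\ref{Th:geodesic} is proved in Section \ref{S:geodesic}, and Theorem
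\ref{Th:line} in Section \ref{S:line}. We do not address the conjecture in
\cite{Y1} that any two distinct points of $\atde$ are joined by infinitely many
geodesics.

\section{Some preliminaries}\label{S:prel}

\subsection{The asymptotic metric and its local versions}

Let $M$ be the open unit ball of $L^\infty(\de)$. For $\mu\in M$, let $f^\mu$ be
a quasiconformal self-map of $\de$ with Beltrami differential $\mu$, extended
to a homeomorphism of $\overline\de$. Put
$h^*(\mu)=\elimsup_{|z|\to1}|\mu(z)|$. The map $f^\mu$ is \emph{asymptotically
conformal} if $h^*(\mu)=0$. We call $\mu$ and $\nu$ equivalent if
$f^\nu=c\circ f^\mu$ on $\pa\de$ for some asymptotically conformal self-map $c$
of $\de$. The classes $\cl\mu$ form $\atde$, and the basepoint is $o=\cl0$.

Write $d_H(a,b)=\artanh|(a-b)/(1-\bar ab)|$ for the hyperbolic distance in
$\de$. Then $d_H(\mu(z),\nu(z))$ is half the logarithm of the dilatation of
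$f^\nu\circ(f^\mu)^{-1}$ at $f^\mu(z)$. For $p\in\pa\de$, set
\[
d^*(\mu,\nu)=\elimsup_{|z|\to1}d_H(\mu(z),\nu(z)),\qquad
d_p^*(\mu,\nu)=\elimsup_{z\to p}d_H(\mu(z),\nu(z)),
\]
and for $\sigma,\tau\in\atde$, set
\[
d(\sigma,\tau)=\inf_{\mu\in\sigma,\ \nu\in\tau}d^*(\mu,\nu),\qquad
d_p(\sigma,\tau)=\inf_{\mu\in\sigma,\ \nu\in\tau}d_p^*(\mu,\nu).
\]
Here $d$ is the asymptotic Teichm\"uller metric. (Using the essential supremum
over $\de$ in place of $d^*$ gives the same infimum, since changing a
differential on a compact set does not change its class.) Clearly $d_p\le d$.
The function $p\mapsto d_p(\sigma,\tau)$ is upper semicontinuous, being an
infimum of upper semicontinuous functions.

Let $f$ be a quasiconformal self-map of $\de$ with Beltrami differential $\mu$,
and let $f_*\nu$ denote the differential of $f^\nu\circ f^{-1}$. The bijection
$f_*$ of $M$ permutes the equivalence classes, and
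\begin{equation}\label{Eq:chain}
(f_*\nu)\circ f=\frac{\nu-\mu}{1-\bar\mu\nu}\cdot
\frac{\pa f}{\overline{\pa f}}.
\end{equation}
At almost every $z$, the right side is a hyperbolic isometry applied to
$\nu(z)$. Hence $f_*$ preserves $d^*$ and $d$, and
\begin{equation}\label{Eq:invariance}
d_{f(p)}(f_*\sigma,f_*\tau)=d_p(\sigma,\tau).
\end{equation}
Since $f_*\mu=0$, any point can be moved to $o$ in this way. If $f$ is a
rotation, then $f_*0=0$.

\begin{lemma}\label{Th:local}
Each $d_p$ satisfies the triangle inequality. In particular, if $\nu=\nu'$ near
$p$, then $d_p(\sigma,\cl\nu)=d_p(\sigma,\cl{\nu'})$ for all $\sigma\in\atde$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta,\beta',\lambda\in M$, where $f^{\beta'}=c\circ f^\beta$ on
$\pa\de$ and $c$ is asymptotically conformal. The map
$g=f^\lambda\circ(f^{\beta'})^{-1}\circ c\circ f^\beta$ agrees with $f^\lambda$
on $\pa\de$, so it represents $\cl\lambda$. Logarithmic dilatation is
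subadditive under composition, and
\[
g\circ(f^\alpha)^{-1}=\bigl(f^\lambda\circ(f^{\beta'})^{-1}\bigr)\circ c\circ
\bigl(f^\beta\circ(f^\alpha)^{-1}\bigr).
\]
As $c(f^\beta(p))=f^{\beta'}(p)$, we get
$d_p(\cl\alpha,\cl\lambda)\le d_p^*(\beta',\lambda)+0+d_p^*(\alpha,\beta)$.
Taking infima gives the triangle inequality. The second assertion follows
because $d_p^*(\nu,\nu')=0$.
\end{proof}

\subsection{Extremal representatives and substantial boundary points}

In the notation of \cite{Y1}, the boundary dilatation of $\tau$ is
$h(\tau)=\tanh d(o,\tau)$, and its local dilatation at $p$ is
$h_p(\tau)=\tanh d_p(o,\tau)$. These numbers are the same whether one minimizes
over a Teichm\"uller class or over its asymptotic class, because composing with
an asymptotically conformal map does not affect upper limits of the dilatation
at the boundary.

A differential $\mu\in\tau$ is \emph{asymptotically extremal} if
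$d^*(0,\mu)=d(o,\tau)$. A point $p\in\pa\de$ is a \emph{substantial boundary
point} for $\tau$ if $d_p(o,\tau)=d(o,\tau)$. The point $\tau$ is
\emph{non-substantial} if $d_q(o,\tau)<d(o,\tau)$ for some $q\in\pa\de$.

\begin{known}[{\cite[Theorem 2, p.~296]{GL}}]\label{Th:A}
Every $\tau\in\atde$ has an asymptotically extremal representative.
\end{known}

\begin{known}[Fehlmann \cite{Fe}; Lakic \cite{La} for plane domains]\label{Th:B}
Every $\tau\in\atde$ has a substantial boundary point; that is,
$h(\tau)=\max_{p\in\pa\de}h_p(\tau)$.
\end{known}

Moving $\sigma$ to $o$ and using \eqref{Eq:invariance}, we may write Theorem
\ref{Th:B} as
\begin{equation}\label{Eq:max}
d(\sigma,\tau)=\max_{p\in\pa\de}d_p(\sigma,\tau),\qquad\sigma,\tau\in\atde.
\end{equation}

\subsection{The standard geodesic}\label{S:standard}

In any pseudometric space, the triangle inequality gives the following.
\begin{itemize}
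\item[$(*)$] A $1$-Lipschitz path on $[a,b]$ whose endpoints are at distance
$b-a$ preserves all distances.
\end{itemize}

For $t\in\mathbb R$ and $w\in\de$, put $t\odot w=\tanh(t\artanh|w|)\,w/|w|$,
with $t\odot0=0$. This moves $w$ along its diameter, and
$d_H(s\odot w,t\odot w)=|s-t|\,d_H(0,w)$. Given $\tau\ne o$, let $D=d(o,\tau)$,
choose $\mu\in\tau$ by Theorem \ref{Th:A}, and define $\mu_t=(t/D)\odot\mu$.
Then
\begin{equation}\label{Eq:speed}
\mu_0=0,\qquad\mu_D=\mu,\qquad d^*(\mu_s,\mu_t)=|s-t|\quad(s,t\in\mathbb R).
\end{equation}
By $(*)$, the path $\cl{\mu_t}$, $0\le t\le D$, is a geodesic from $o$ to
$\tau$. Since any point can be moved to $o$, any two distinct points of $\atde$
are joined by a geodesic.

If $p$ is a substantial boundary point for $\tau$, then $(*)$ applies to $d_p$
as well, and gives
\begin{equation}\label{Eq:persist}
d_p(o,\cl{\mu_s})=s,\qquad 0\le s\le D.
\end{equation}
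(This recovers a special case of \cite[Theorem 4]{Y1}.)

\section{Geodesics from the basepoint to a non-substantial point}
\label{S:geodesic}

\begin{proof}[\bf Proof of Theorem \ref{Th:geodesic}]
Let $D=d(o,\tau)$, and choose $q\in\pa\de$ with $d_q(o,\tau)<D$. By upper
semicontinuity, there are $\epsilon\in(0,D/2)$ and an open disk $U$ centered at
$q$ such that
\begin{equation}\label{Eq:room}
d_\zeta(o,\tau)\le D-2\epsilon,\qquad\zeta\in\overline U\cap\pa\de.
\end{equation}
Let $\mu_t$ be as in Section \ref{S:standard}, let $p$ be a substantial boundary
point for $\tau$, and let $R$ be the rotation with $R(p)=q$. For
$s\in[0,\epsilon]$, define
\[
\nu_s=\begin{cases}
R_*\mu_s&\text{on }\de\cap U,\\
\mu_\epsilon&\text{on }\de\setminus U,
\end{cases}
\qquad\qquad\sigma_s=\cl{\nu_s}.
\]

\emph{Step 1. Each $\sigma_s$ lies on a geodesic from $o$ to $\tau$, at
distance $\epsilon$ from $o$.}

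By \eqref{Eq:speed}, $d(o,\sigma_s)\le d^*(0,\nu_s)\le\epsilon$. Let
$\zeta\in\pa\de$. If $\zeta\in\overline U$, then Lemma \ref{Th:local} and
\eqref{Eq:room} give
\[
d_\zeta(\sigma_s,\tau)\le d_\zeta(\sigma_s,o)+d_\zeta(o,\tau)
\le\epsilon+(D-2\epsilon)=D-\epsilon.
\]
If $\zeta\notin\overline U$, then $\nu_s=\mu_\epsilon$ near $\zeta$, so
\[
d_\zeta(\sigma_s,\tau)\le d^*_\zeta(\mu_\epsilon,\mu_D)\le D-\epsilon.
\]
Thus $d(\sigma_s,\tau)\le D-\epsilon$ by \eqref{Eq:max}. Since $d(o,\tau)=D$, we
must have $d(o,\sigma_s)=\epsilon$ and $d(\sigma_s,\tau)=D-\epsilon$. By $(*)$,
a geodesic from $o$ to $\sigma_s$ followed by a geodesic from $\sigma_s$ to
$\tau$ is a geodesic $G_s$ from $o$ to $\tau$.

\medskip
\emph{Step 2. The geodesics $G_s$ are pairwise different.}

The only point of $G_s$ at distance $\epsilon$ from $o$ is $\sigma_s$. By Lemma
\ref{Th:local}, \eqref{Eq:invariance} and \eqref{Eq:persist},
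\[
d_q(o,\sigma_s)=d_q(o,\cl{R_*\mu_s})=d_p(o,\cl{\mu_s})=s.
\]
Hence the set $G_s$ determines $s\in[0,\epsilon]$.
\end{proof}

\section{Straight lines through two points}\label{S:line}

We first need the known fact that the standard geodesic extends to a straight
line. It follows from the usual criterion for extremality, which was not needed
above.

\begin{known}[{\cite[Theorem 8, p.~281]{GL}}]\label{Th:C}
A differential $\nu\in M$ is asymptotically extremal if and only if there are
holomorphic functions $\varphi_n$ on $\de$, tending to $0$ locally uniformly,
with $\iint_\de|\varphi_n|\,dxdy=1$ and
$\iint_\de\nu\varphi_n\,dxdy\to h^*(\nu)$.
\end{known}

\begin{lemma}\label{Th:extend}
Let $\mu_t$ be as in Section \ref{S:standard}. There is a point $p\in\pa\de$
such that $d_p(\cl{\mu_s},\cl{\mu_t})=|s-t|$ for all $s,t\in\mathbb R$.
\end{lemma}

\begin{proof}
We first check that if $\nu$ is asymptotically extremal, then so is $t\odot\nu$
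for every real $t$. Take $\varphi_n$ from Theorem \ref{Th:C}, and put
$k=h^*(\nu)$, $X_n=\nu\varphi_n/|\varphi_n|$ and $dm_n=|\varphi_n|\,dxdy$. The
probability measures $m_n$ tend to zero on compact sets, so
$\limsup\int|X_n|^2dm_n\le k^2$. Since $\int X_n\,dm_n\to k$, it follows that
$\int|X_n-k|^2dm_n\to0$. The map $w\mapsto t\odot w$ is bounded and continuous
and commutes with rotations. Therefore
\[
\iint_\de(t\odot\nu)\varphi_n\,dxdy=\int t\odot X_n\,dm_n
\longrightarrow t\odot k=\pm h^*(t\odot\nu),
\]
and Theorem \ref{Th:C} applies to $t\odot\nu$ with the sequence $\pm\varphi_n$.

Now let $r>0$ and $f=f^{\mu_{-r}}$. The isometry $f_*$ takes $\mu_{-r}$ to $0$,
and takes $0$ to some $\lambda$. Since $\mu_{-r}$ is asymptotically extremal,
$d(o,\cl\lambda)=r=d^*(0,\lambda)$. So $\lambda$ is asymptotically extremal, and
hence so is $2\odot\lambda$. As $\mu_{-r}=-\mu_r$, formula \eqref{Eq:chain}
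gives $f_*\mu_r=2\lambda/(1+|\lambda|^2)=2\odot\lambda$. Consequently
\[
d(\cl{\mu_{-r}},\cl{\mu_r})=d(o,\cl{2\odot\lambda})=2r.
\]
The sets $P_r=\{p\in\pa\de:d_p(\cl{\mu_{-r}},\cl{\mu_r})\ge2r\}$ are thus
nonempty by \eqref{Eq:max}, and they are compact by upper semicontinuity. By
\eqref{Eq:speed} and $(*)$, each $p\in P_r$ satisfies the asserted identity for
$s,t\in[-r,r]$. In particular $P_r$ decreases as $r$ increases, so
$\bigcap_{r>0}P_r$ is nonempty. Any of its points will do.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Th:line}]
We may assume that the two points are $o$ and $\tau\ne o$. Take $\mu_t$ and $p$
as in Lemma \ref{Th:extend}. Choose $q\in\pa\de\setminus\{p\}$ and an open disk
$U$ centered at $q$ with $p\notin\overline U$, and let $R$ be the rotation with
$R(p)=q$. For $a\in[0,1]$ and $t\in\mathbb R$, define
\[
\nu^a_t(z)=\begin{cases}
(R_*\mu_{at})(z)&\text{if }t\le0\text{ and }z\in\de\cap U,\\
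\mu_t(z)&\text{otherwise.}
\end{cases}
\]
By \eqref{Eq:speed}, the path $t\mapsto\cl{\nu^a_t}$ is $1$-Lipschitz on
$(-\infty,0]$ and on $[0,\infty)$, hence on $\mathbb R$. Since $\nu^a_t=\mu_t$
near $p$, Lemmas \ref{Th:local} and \ref{Th:extend} give
\[
d(\cl{\nu^a_s},\cl{\nu^a_t})\ge d_p(\cl{\mu_s},\cl{\mu_t})=|s-t|.
\]
So its image is a straight line $L_a$, which contains $o$ and $\tau$. Apart from
$\cl{\mu_1}$, the only point of $L_a$ at distance $1$ from $o$ is
$\cl{\nu^a_{-1}}$. By Lemma \ref{Th:local}, \eqref{Eq:invariance} and Lemma
\ref{Th:extend},
\[
d_q(o,\cl{\nu^a_{-1}})=d_p(o,\cl{\mu_{-a}})=a.
\]
Hence the lines $L_a$, $0\le a\le1$, are pairwise different.
\end{proof}

\end{document}
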